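# The minimal penalty for likelihood selection of the number of classes in stochastic blockmodels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of classes of a stochastic blockmodel is often chosen by penalized likelihood, and it has been open how small the penalty can be. We show that fitting $K$ classes to a graph with $K_0<K$ classes raises the maximized log likelihood by between $(\chi-1-o_P(1))\log n$ and $(\chi+o_P(1))\log n$, where $\chi=(K-K_0)(K+3)/4$. Hence the minimal consistent penalty is $\frac14(K-1)(K+3)\log n$, to within an additive $(1+o(1))\log n$ for every $K$. A penalty of $\gamma\log n$ per parameter is consistent over all bounded ranges of $K$ if and only if $\gamma\ge1/2$. In contrast with mixtures and Markov chains, every penalty of order $\log\log n$ fails.

## 1. Introduction

Fitting a stochastic blockmodel to a network requires a choice of the number of classes $K$, and a standard way to make it is to maximize a penalized likelihood. The penalty must exceed the gain that superfluous classes produce by chance, while any excess makes real classes harder to find. For Markov chains and location mixtures this gain is small, and the minimal penalty for strong consistency has order $\log\log n$ [van Handel (2011), Gassiat and van Handel (2013)].

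For blockmodels, the available results are upper bounds. Wang and Bickel (2017) bounded the gain by $O_P(n)$ under a balance assumption, and Hu et al. (2020) obtained a related bound for the profile likelihood. Cerqueira and Leonardi (2020) showed that a penalty of order $K^3\log n$ suffices for an integrated likelihood, and in their preprint asked for the smallest consistent penalty; see also Cerqueira and Baptistão (2026). For the maximized likelihood, the best result we know is that of Cerqueira, Leonardi and Matias (2026), whose penalty is about $\frac13K^3\log n$. Limit laws are available for the likelihood ratio at a specified alternative [Banerjee and Ma (2017), Mossel, Sly and Sohn (2024)], but we know of no lower bound on the growth of its maximum.

Here we prove a lower bound of order $\log n$, together with an upper bound whose coefficient exceeds it by one. The two bounds give the exact threshold for a penalty proportional to dimension. Our starting point is the idea of Bickel, Choi, Chang and Zhang (2013), who took $K$ as known: labelings away from the true one contribute negligibly, so the graph likelihood may be studied through the exponential family of the complete data. We use this idea twice, once at the true labels and once at spurious labelings that the noise creates inside a true class.

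## 2. Preliminaries

### 2.1. Stochastic blockmodel

Let $\Theta_K$ consist of all $\theta=(\pi,H)$, with $\pi$ a distribution on $[K]$ and $H\in[0,1]^{K\times K}$ symmetric. Its dimension is $d_K=K(K+3)/2-1$. For labels $z\in[K]^n$ and an adjacency matrix $A$, put

$$\pi(z)=\prod_v\pi(z_v),\qquad \mathbb P_{H,z}(A)=\prod_{v<w}H(z_v,z_w)^{A_{vw}}\{1-H(z_v,z_w)\}^{1-A_{vw}}.$$

In the terminology of Bickel et al. (2013), the *complete graph model* (CGM) has likelihood $f(z,A;\theta)=\pi(z)\mathbb P_{H,z}(A)$. The *graph model* (GM), in which only $A$ is seen, has likelihood $g(A;\theta)=\sum_zf(z,A;\theta)$.

We assume throughout that $(Z,A)$ is generated by $\theta_0=(\pi_0,H_0)\in\Theta_{K_0}$ satisfying the following condition.

**(C)** $K_0$ and $\pi_0>0$ are fixed, and $H_0=\rho_nS_0$. The matrix $S_0$ is fixed, with entries in $(0,1)$ and distinct rows. Also $\rho_n\le1$, and $\lambda=n\rho_n$ satisfies $\lambda/\log n\to\infty$.

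Write $f_0=f(Z,A;\theta_0)$. The positive constants $c,C$ may change from line to line. Unless called absolute, they may depend on $\pi_0,S_0$ and $K$.

### 2.2. Penalized likelihood and variational criteria

Let $\hat g_K=\sup_{\theta\in\Theta_K}g(A;\theta)$ and $\Lambda_K=\log(\hat g_K/\hat g_{K_0})$. The estimate $\hat K$ is the smallest maximizer of

$$\log\hat g_K-\operatorname{pen}_n(K),\qquad 1\le K\le K_{\max}.$$

We call a penalty *consistent* if $\mathbb P(\hat K=K_0)\to1$ for every fixed $K_{\max}$ and every model satisfying (C) with $K_0\le K_{\max}$.

Two common substitutes for $\hat g_K$ are the classification and variational likelihoods [Daudin, Picard and Robin (2008)],

$$\hat g_K^{\rm CL}=\sup_{\theta,z}f(z,A;\theta),\qquad \hat g_K^{\rm VAR}=\sup_{\theta,q}\exp\sum_zq(z)\log\frac{f(z,A;\theta)}{q(z)},$$

where $q$ ranges over product distributions. Point masses and Jensen's inequality give

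$$\hat g_K^{\rm CL}\le\hat g_K^{\rm VAR}\le\hat g_K.\tag{1}$$

## 3. Results

### 3.1. Maximized likelihood under CGM blockmodel

Given $z$, let $n_a$ be the number of vertices labeled $a$. Let $N_{ab}$ be the number of unordered pairs labeled $\{a,b\}$, and $O_{ab}$ the number of edges among these pairs. Then $\sup_\theta f(z,A;\theta)=\hat\pi(z)\hat P_z(A)$, where $\hat\pi(z)=\prod_a(n_a/n)^{n_a}$ and $\hat P_z(A)=\sup_H\mathbb P_{H,z}(A)$. Moreover,

$$\sum_{A:\,O=o}\hat P_z(A)=\prod_{a\le b}\mu_{N_{ab}}(o_{ab}),\qquad \mu_N(o)=\binom No\Big(\frac oN\Big)^o\Big(1-\frac oN\Big)^{N-o}.\tag{2}$$

We call $\mu_N(o)$ the *mass* of $o$. Such sums go back to Shtarkov (1987); see Gassiat and Boucheron (2003) for their use in order estimation.

Let $I_N(o,p)$ be $N$ times the Kullback–Leibler divergence of Bernoulli$(o/N)$ from Bernoulli$(p)$, and set $\mu_0=1$, $I_0=0$. Comparison with the Hellinger distance gives

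$$I_N(o,p)\ge(\sqrt o-\sqrt{Np})^2+(\sqrt{N-o}-\sqrt{N-Np})^2.\tag{3}$$

**Lemma 1.** *Let $x\ge1$. The constants in (ii) and (iii) are absolute.*

*(i) $\sum_{z\in[K]^n}\hat\pi(z)\le\min\{Cn^{(K-1)/2},(n+1)^K\}$.*

*(ii) $\mu_N(o)\le C\{1+\min(o,N-o)\}^{-1/2}$. Hence an interval of length $x$ has mass at most $C\sqrt x$.*

*(iii) $\sum_o\mu_N(o)e^{-I_N(o,p)/x}\le C\sqrt x$. Hence $\{o:I_N(o,p)\le x\}$ has mass at most $C\sqrt x$.*

*(iv) If $O$ is a sum of $N$ independent Bernoulli variables with average mean $p$, then $\mathbb P(I_N(O,p)\ge u)\le2e^{-u}$ for all $u>0$.*

*Proof.* Stirling's formula gives (ii). It also shows that the labelings with given counts contribute at most $\min\{1,C\sqrt n\prod_a(1+n_a)^{-1/2}\}$ to the sum in (i). Some $n_a$ is at least $n/K$, and summing over the others proves (i).

For (iii), it suffices by (ii) and symmetry to treat the weight $(1+o)^{-1/2}$. The integers with $j\le\sqrt o<j+1$ have total weight at most 3, so (3) leaves a Gaussian sum over $j$. Statement (iv) follows from Theorem 1 of Hoeffding (1963). ∎

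### 3.2. Overfitted likelihood ratio under GM blockmodel

For $K\ge K_0$, put $m=K-K_0$ and

$$\chi_K=\frac m2+\frac{m(m+1)}4+\frac{mK_0}4=\frac{(K-K_0)(K+3)}4 .$$

Our main result compares the maximized GM likelihood with the CGM likelihood of the true labels.

**Theorem 1.** *Assume (C), and fix $K$ and $\varepsilon>0$. With probability tending to one:*

*(a) if $K<K_0$, then $\hat g_K\le e^{-cn\lambda}f_0$;*

*(b) if $K\ge K_0$, then $\hat g_K\le n^{\chi_K+\varepsilon}f_0$;*

*(c) if $K>K_0$, then $\hat g_K\ge n^{\chi_K-1-\varepsilon}f_0$.*

*Since $\hat g_{K_0}\ge f_0$, it follows for $K>K_0$ that*

$$\chi_K-1-o_P(1)\le\frac{\Lambda_K}{\log n}\le\chi_K+o_P(1).\tag{4}$$

Note that $\chi_K-1\ge K_0/4$ whenever $K>K_0$. The proof is in the Appendix, and its two halves may be summarized as follows.

1. Only labelings that subdivide the true classes matter. Each of the $m$ new proportions, and each of the $m(m+1)/2$ connectivities among new classes, has about $n^{1/2}$ distinguishable values compatible with the graph. The degree sequence restricts each of the other $mK_0$ new parameters to about $n^{1/4}$ values. The product is $n^{\chi_K}$.
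2. A true class contains spurious patterns on $o(n)$ vertices whose fit just pays for their entropy. Their labels need not be exactly recoverable, yet each cluster of such labelings determines $\theta$ almost as precisely as complete data would. Distinguishable parameters therefore give separate chances of a large likelihood. Balancing fit against entropy costs a factor of about $1/n$.

To allow an unbounded range of $K$, we also need a cruder bound that is uniform.

**Lemma 2.** *There is an absolute constant $C$ such that, with probability tending to one, for all $K\le n$,*

$$\log\frac{\hat g_K}{g(A;\theta_0)}\le\Big\{\frac{K(K+1)}4+(K_0+2)K\Big\}\log(n+1)+CK^2 .$$

*Proof.* The $K\times K_0$ contingency table $T$ of $z$ against $Z$ determines the average true edge probability $p_{ab}(T)$ of the pairs labeled $\{a,b\}$. Put $I(z,T)=\sum_{a\le b}I_{N_{ab}}(O_{ab},p_{ab}(T))$. For the true table, Lemma 1(iv) gives $\mathbb E[e^{I(z,T)/2}\mid Z]\le3^{K^2}$. By a union bound, $I(z,T)\le8nK^2$ for all $z$, except with probability $e^{-nK^2}$. On this event,

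$$\hat g_K\le W_K(A):=\sum_z\sum_T\hat\pi(z)\hat P_z(A)\,e^{8K^2-I(z,T)/n},$$

where $T$ now ranges over all tables with row sums $n_a(z)$. By (2) and Lemma 1,

$$\mathbb E\frac{W_K(A)}{g(A;\theta_0)}=\sum_AW_K(A)\le(n+1)^{K+KK_0}e^{8K^2}(C\sqrt n)^{K(K+1)/2}.$$

Apply Markov's inequality with failure probability $(n+1)^{-K}$, and sum over $K$. ∎

**Theorem 2.**

*(i) Every consistent penalty satisfies, for each $K\ge2$,*

$$\liminf_{n\to\infty}\frac{\operatorname{pen}_n(K)-\operatorname{pen}_n(1)}{\log n}\ge\frac{(K-1)(K+3)}4-1.$$

*(ii) For any $\varepsilon>0$, the penalty equal to $0$ for $K=1$ and to $\{\frac14(K-1)(K+3)+\varepsilon\}\log n$ for $K\ge2$ is consistent.*

*(iii) The penalty $\gamma d_K\log n$, with $\gamma\ge0$, is consistent if and only if $\gamma\ge1/2$.*

*(iv) Use the penalty in (iii) with $K_{\max}=n$. For every model satisfying (C), $\mathbb P(\hat K=K_0)\to1$ if $\gamma>1/2$, and $\hat K\to\infty$ in probability if $\gamma<1/2$.*

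*Proof.* If (i) fails, take $K_0=1$. By (4), along a subsequence the criterion prefers $K$ to $1$ with probability tending to one.

For the penalties in (ii)–(iv), Theorem 1(a) excludes underestimation. In (ii), the increment of the penalty from $K_0$ to $K$, divided by $\log n$, is $\chi_K+\varepsilon$ if $K_0=1$. Otherwise it is $m(K+K_0+2)/4>\chi_K$. So (4) excludes overestimation.

In (iii), the corresponding increment is $\gamma m(K+K_0+3)/2$, which exceeds $\chi_K$ when $\gamma\ge1/2$. If $\gamma<1/2$, then

$$\chi_K-1-\gamma(d_K-d_{K_0})\to\infty\qquad\text{as }K\to\infty.$$

Given any $K_1\ge K_0$, choose $K$ for which this quantity exceeds $\chi_{K_1}$. By (4), this $K$ is preferred to all of $1,\dots,K_1$ with probability tending to one. This proves the negative statements in (iii) and (iv).

Finally, if $\gamma>1/2$, Lemma 2 excludes all $K$ above some constant, and (iii) handles the rest. ∎

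### 3.3. Overfitted variational likelihood under GM blockmodel

As in Bickel et al. (2013), inequality (1) carries results over to the variational likelihood.

**Theorem 3.** *The upper bound in (4), and all assertions of consistency in Theorem 2, remain true when $\hat g_K$ is replaced by $\hat g_K^{\rm VAR}$ or by $\hat g_K^{\rm CL}$.*

*Proof.* Both substitutes are at most $\hat g_K$ for every $K$, and at least $f_0$ for $K=K_0$. Apply Theorem 1(a), (b) and Lemma 2, noting that (b) gives $g(A;\theta_0)\le n^\varepsilon f_0$. ∎

## 4. Some statistical applications

**Likelihood ratio test for an additional class.** Under a model with $K_0$ classes, (4) gives

$$\frac{K_0}2-o_P(1)\le\frac{2\Lambda_{K_0+1}}{\log n}\le\frac{K_0}2+2+o_P(1).$$

The statistic thus has no Wilks limit. A test with any fixed critical value rejects a true null with probability tending to one, even for an Erdős–Rényi graph. The critical value $(K_0/2+2+\varepsilon)\log n$ gives level tending to zero. By Theorem 1(a), it also gives power tending to one against models with $K_0+1$ classes satisfying (C).

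**AIC and Hannan–Quinn penalties.** For $K>K_0$ we have $\chi_K-\chi_{K-1}=(m+K+2)/4>1$, so the intervals in (4) are disjoint. Any penalty that is $o(\log n)$ therefore selects $K_{\max}$ with probability tending to one, for every fixed $K_{\max}\ge K_0$.

**Effective sample size.** Schwarz's penalty charges half the logarithm of the sample size for each parameter, and for a graph one may count either vertices or pairs. By Theorem 2(iii), a common nominal sample size $n^a$ gives a consistent criterion exactly when $a\ge1$.

## 5. Conclusions

For blockmodels whose expected degree grows faster than $\log n$, we have established two facts.

1. The overfitted log likelihood ratio has exact order $\log n$, with coefficient between $\chi_K-1$ and $\chi_K$.
2. The minimal consistent penalty is $\frac14(K-1)(K+3)\log n$, to within $(1+o(1))\log n$. Among penalties $\gamma d_K\log n$, the minimal one is exactly $\frac12d_K\log n$.

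**Discussion.** Three questions are not answered here.

1. We have not closed the gap of one in (4), or shown that $\Lambda_K/\log n$ converges.
2. Our statements hold in probability and under (C). Cerqueira, Leonardi and Matias (2026), with their larger penalty, obtain almost sure consistency whenever $\lambda\to\infty$. Our necessary conditions apply to that setting, but we have not extended the sufficient ones.
3. The lower bound concerns the global maximum of the GM likelihood. The variational likelihood, or a local maximum found by an algorithm, may tolerate a smaller penalty.

## Appendix: Proof of Theorem 1

Let $V_1,\dots,V_{K_0}$ be the true classes. We condition on $Z$ and assume $|V_l|\ge n\pi_0(l)/2$ for all $l$, which has probability tending to one. Write $\mathbb P_Z$ for the conditional law of $A$, and $P_e$ for the probability of an edge at the pair $e$. Then $\sigma_e^2=P_e(1-P_e)\asymp\rho_n$.

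Parts 1–3 prove (a) and (b). Parts 4–8 prove (c) and have their own notation. We take $\varepsilon$ small and prove the bounds with $C\varepsilon$ in place of $\varepsilon$.

**Lemma 3.** *Let the $A_e$ be independent Bernoulli$(Q_e)$ variables, with $\max_v\sum_wQ_{vw}\le C\lambda$. Put*

$$\Psi_l^Q=\sum_v\ \sum_{w\ne w'\in V_l\setminus\{v\}}(A_{vw}-Q_{vw})(A_{vw'}-Q_{vw'}).$$

*Then $\mathbb E(\Psi_l^Q)^q\le C_q(\sqrt n\lambda)^q$ for every even $q$.*

*Proof.* Expand the power as a sum over $q$ paths of length two. A term has mean zero unless every edge it uses occurs at least twice. In that case the union of the paths has at most $q$ edges and $q/2$ components. The absolute value of the mean is then at most the product of the $Q_e$ over the union. There are boundedly many shapes, and summing over the embeddings of one shape along a spanning forest gives at most $n^{q/2}(C\lambda)^q$. ∎

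Let $\deg_l(v)$ be the number of neighbors of $v$ in $V_l$. Let $\mathcal E$ be the set of graphs with the following properties.

- **(E1)** $|\deg_l(v)-\mathbb E_Z\deg_l(v)|\le C\sqrt{\lambda\log n}$ for all $v,l$.
- **(E2)** Whenever $U\subset V_j$ and $U'\subset V_l$ are equal or disjoint, the $O$ edges among their $N$ pairs satisfy $I_N(O,H_0(j,l))\le C\max(|U|,|U'|)\log n$.
- **(E3)** For $j\le l$, the number of edges between $V_j$ and $V_l$ is within $n^\varepsilon\sqrt{n\lambda}$ of its mean.
- **(E4)** $|\Psi_l^P|\le n^{1/2+\varepsilon}\lambda$ for all $l$.

Then $\mathbb P_Z(\mathcal E)\to1$. For (E1) use Bernstein's inequality. For (E2) use Lemma 1(iv), since at most $(n+1)^{2u}$ pairs of sets have maximum size $u$. For (E3) and (E4) use Chebyshev's inequality and Lemma 3.

We shall bound

$$\mathbb E_Z\Big[1_{\mathcal E}\frac{\hat g_K}{\mathbb P_Z(A)}\Big]\le\sum_z\hat\pi(z)\sum_{A\in\mathcal E}\hat P_z(A).\tag{5}$$

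The level sets of $z$ will be called *blocks*.

### Part 1: Labelings that mix true classes

This reduction follows Bickel and Chen (2009) and Bickel et al. (2013). A version for overfitted models appears in Wang and Bickel (2017).

Let $M(z)$ be the minimum of $\#\{v:\phi(z_v)\ne Z_v\}$ over maps $\phi:[K]\to[K_0]$. Suppose $M(z)=M\ge1$. Some block then contains $u=\lceil M/(KK_0)\rceil$ vertices from each of two classes $V_j,V_{j'}$. Choose $l$ with $S_0(j,l)\ne S_0(j',l)$, and let $X,X'$ be the sums of $\deg_l$ over these two sets of $u$ vertices.

On $\mathcal E$, the variables $X,X'$ lie within $o(u\lambda)$ of two fixed numbers of order $u\lambda$ that differ by at least $cu\lambda$. Under any $\mathbb P_{H,z}$, their means differ by at most $u$, and each is a sum of independent variables in $[0,2]$. One of the means is therefore at least $cu\lambda$ from its target, and Chernoff's bound gives

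$$\sup_H\mathbb P_{H,z}(\mathcal E)\le e^{-cM\lambda}.$$

For given $z$, the maximizing $H$ takes at most $n^C$ values. Hence $\sum_{A\in\mathcal E}\hat P_z(A)\le n^Ce^{-cM\lambda}$.

For fixed $\phi$, $\pi$ and $\bar z\in[K_0]^n$, we have $\sum_{z:\phi(z)=\bar z}\pi(z)\le\hat\pi(\bar z)$. The maximizing $\pi$ takes at most $n^C$ values. There are at most $(nK_0)^M$ labelings $\bar z$ at distance $M$ from $Z$, and each has $\hat\pi(\bar z)\le(en)^M\hat\pi(Z)$. The labelings with $M(z)=M$ thus contribute to (5) at most

$$n^{CM}e^{-cM\lambda}\hat\pi(Z)\le e^{-cM\lambda/2}\hat\pi(Z).\tag{6}$$

If $K<K_0$, then $M(z)\ge cn$ for every $z$. Since $\hat\pi(Z)/\pi_0(Z)=O_P(1)$, Markov's inequality proves (a).

### Part 2: Subdivisions with unequal degrees

Fix $z$ with $M(z)=0$, and a value $o$ of the edge counts that is attained on $\mathcal E$. Put $Q_e=o_{ab}/N_{ab}$ for pairs $e$ labeled $\{a,b\}$, and let $\mathbb P_Q$ be the corresponding law. The graphs in $\mathcal E$ with counts $o$ have total $\hat P_z$-weight at most $\mathbb P_Q(\mathcal E)$.

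The sum $\sum_{w\in V_l}Q_{vw}$ is the average of $\deg_l$ over the block of $v$, so it is at most $C\lambda$. Put

$$r_{vw}=Q_{vw}-P_{vw},\qquad r_l(v)=\sum_{w\in V_l}r_{vw},\qquad B_l=\sum_vr_l(v)^2,$$

where terms with $w=v$ are omitted.

We first show that $\sum_er_e^2\le C\lambda\sqrt n\log n$. By (3) and (E2), $\sum_e(\sqrt{Q_e}-\sqrt{P_e})^2\le Cn\log n$. If $e$ meets a block of size at least $\sqrt n$, then $Q_e+P_e\le C\lambda/\sqrt n$, and we use $r_e^2\le2(Q_e+P_e)(\sqrt{Q_e}-\sqrt{P_e})^2$. The other pairs involve at most $K\sqrt n$ vertices, and for them we use $r_e^2\le Q_e+P_e$.

Next,

$$\Psi_l^P=B_l-\sum_v\sum_{w\in V_l}r_{vw}^2+2\sum_v\sum_{w\in V_l}\{r_l(v)-r_{vw}\}(A_{vw}-Q_{vw})+\Psi_l^Q.$$

Suppose $B_l\ge n^{1/2+2\varepsilon}\lambda$. Then (E4) forces one of the last two terms below $-B_l/3$. Under $\mathbb P_Q$, the linear term has variance at most $C\lambda(B_l+n)$ and summands bounded by $C\sqrt{B_l}$. Bernstein's inequality and Lemma 3 therefore give $\mathbb P_Q(\mathcal E)=O(n^{-q})$ for every $q$, uniformly in $z$ and $o$. As there are at most $n^C$ values of $o$, these values contribute $o(1)$ to the inner sum in (5).

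For every remaining $o$, block $a$ and class $l$, the bound on $B_l$ and (E1) give

$$\Big|\sum_{b\subset V_l}(1+1\{a=b\})(o_{ab}-\mathbb E_ZO_{ab})\Big|\le\min\big\{n^{1/4+\varepsilon}\sqrt{n_a\lambda},\ Cn_a\sqrt{\lambda\log n}\big\}.\tag{7}$$

Indeed, the left side equals $n_a|r_l(v)|$ for $v$ in block $a$.

### Part 3: Counting the remaining subdivisions

We bound the total mass (2) of the remaining $o$. Discard empty blocks, and call one largest block in each class *principal*. Number the others $1,\dots,m'$ by increasing size, where $m'\le m$, and number the principal blocks after them. *Row $a$* consists of the $o_{ab}$ with $b\ge a$. We bound the mass of each row uniformly in the earlier rows.

For $a\le m'$ and each class $l$, we select one entry $o_{ab}$ of row $a$, with $b\subset V_l$, as a *pivot*. By (E2) and Lemma 1(iii), each of the other $m'-a+1$ entries ranges over a set of mass at most $C\sqrt{n\log n}$. Given these entries, (7) confines each pivot to an interval.

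If $n_a\le\log^2n$, choose $b$ principal. The second bound in (7) and Lemma 1(ii) give each pivot mass at most $n^{1/4+\varepsilon}$.

Now let $n_a>\log^2n$. For $b<a$, (3) and (E2) give $o_{ab}\le\mathbb E_ZO_{ab}+o(n_a\lambda)$. The principal block $b$ of $V_l$ has $\mathbb E_ZO_{ab}\ge cn_a\lambda$. By the second bound in (7), some $b\ge a$ in $V_l$ must therefore have $o_{ab}\ge cn_a\lambda$. Both blocks have more than $\log^2n$ vertices, so the bound in (E2) is $o(N_{ab})$. Then (3) gives $N_{ab}-o_{ab}\ge cN_{ab}\ge cn_a\lambda$.

Take this entry as the pivot, splitting the sum according to the boundedly many possible choices. Each of its values has mass at most $C(n_a\lambda)^{-1/2}$. By the first bound in (7), its total mass is at most $Cn^{1/4+\varepsilon}$.

An entry between principal blocks has $\min(o_{ab},N_{ab}-o_{ab})\ge cn\lambda$, by (3) and (E2). Given the first $m'$ rows, (E3) leaves it mass at most $Cn^\varepsilon$. Multiplying the bounds, we get

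$$\sum_{A\in\mathcal E}\hat P_z(A)\le n^{m(m+1)/4+mK_0/4+C\varepsilon}.$$

When $M(z)=0$ we have $\hat\pi(z)=\hat\pi(Z)\prod_l\hat\pi(z|_{V_l})$. Lemma 1(i), applied for each map $\phi$, gives $\sum_{M(z)=0}\hat\pi(z)\le Cn^{m/2}\hat\pi(Z)$. Together with (6), this bounds (5) by $n^{\chi_K+C\varepsilon}\hat\pi(Z)$. Markov's inequality proves (b).

### Part 4: A family of alternatives

We prove (c) by a truncated second moment argument, a method used for dense subgraphs by Arias-Castro and Verzelen (2014). Reading the geometry of a random instance from a planted one is an idea of Achlioptas and Coja-Oghlan (2008).

Fix a small $\eta>0$. A number $\tau\in(0,\eta]$ is chosen in Part 5. From now on, constants $C$ do not depend on $\varepsilon,\eta,\tau$, and $n$ is large in terms of all three. An event holds *with overwhelming probability* (w.o.p.) if its failure probability is eventually below every fixed power of $1/n$, uniformly in the parameters and labels held fixed.

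Let $V=V_1$, $N=|V|$, $p=H_0(1,1)$ and $\sigma^2=p(1-p)$. Set

$$\alpha=(\log n)^{-1/2},\quad L=\log(1/\alpha),\quad k=\alpha N,\quad\kappa=mkL,\quad\delta^2=\frac{4L}{\sigma^2mk}.$$

Then $k=o(\kappa)$, $\kappa=o(n)$ and $\kappa=n^{1-o(1)}$. By (C), $\delta\to0$.

Define an $m\times m$ matrix by $D^*_{ab}=1$ if $a+b\le m+1$, and $D^*_{ab}=-1$ otherwise. Its row sums are distinct. Let $\vartheta=((\alpha_a)_{a\le m},D,(u_l)_{l\le K_0})$ be uniform on the box

$$\alpha_a\in[\alpha,\alpha+\alpha^2],\qquad D=D^T,\ \ D_{11}=1,\ \ |D_{ab}-D^*_{ab}|\le\alpha,\qquad u_l\in[0,\alpha n^{-1/4}]^m.$$

Independently, let $t$ be uniform on $\mathcal T=[1-\tau,1+\tau]\cap n^{-1}\mathbb Z$. Write $\theta=(t,\vartheta)$, with law $\Pi$.

Give $y\in\{0,\dots,m\}^V$ the law $\nu_\vartheta(y)=\prod_v\alpha_{y_v}$, where $\alpha_0=1-\sum_{a\ge1}\alpha_a$. The *support* of $y$ is $\{v:y_v\neq0\}$. Put $x(a)=(1\{a=b\}-\alpha_b)_{b=1}^m$ and $x_v=x(y_v)$. Define

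$$s_{vw}(y)=\begin{cases}\delta\{x_v^TDx_w+(x_v+x_w)^Tu_1\},&v,w\in V,\\ \delta\,x_v^Tu_l,&v\in V,\ w\in V_l,\ l\ge2,\\0,&v,w\notin V.\end{cases}$$

In the first case we also write $s(y_v,y_w)$.

Let $\mathbb P_{\theta,y}$ have edge probabilities $P_e+ts_e(y)\sigma_e^2$. Its density with respect to $\mathbb P_Z$ is

$$\ell_{\theta,y}(A)=\prod_e\{1+ts_e(y)(A_e-P_e)\}.$$

Each $\theta$ describes an element of $\Theta_K$, in which the first class is split in proportions $\alpha_0,\dots,\alpha_m$. Keeping only the labelings that subdivide $Z$ in this way gives

$$\hat g_K/f_0\ge\sup_\theta\sum_y\nu_\vartheta(y)\ell_{\theta,y}(A).\tag{8}$$

Let $\mathcal Y$ be the set of $y$ in which each nonzero label occurs between $(1-4\alpha)k$ and $(1+4\alpha)k$ times. On this set $\nu_\vartheta(y)=e^{-\kappa+o(\kappa)}$, so $|\mathcal Y|\le e^{\kappa+o(\kappa)}$. For $y,y'\in\mathcal Y$ and $1\le a,b\le m$, put

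$$R_{ab}=\frac{\#\{v:y_v=a,\ y'_v=b\}}{(1+4\alpha)k},\qquad r=\frac1m\sum_{a,b}R_{ab},\qquad\operatorname{cor}(R)=\frac1{m^2}\sum R_{aa'}R_{bb'}D^*_{ab}D^*_{a'b'}.$$

The matrix $R$ is doubly substochastic, and $|\operatorname{cor}(R)|\le r^2$.

The support of $y'$ has $j=(1-r)mk+o(k)$ vertices outside that of $y$, and $\binom Nj\le e^{jL+k}$. All other choices involved in $y'$ number $e^{O(k)}$. So, for given $y$ and $r$,

$$\#\{y'\in\mathcal Y\text{ with overlap }r\}\le e^{(1-r)\kappa+o(\kappa)}.\tag{9}$$

For vectors indexed by pairs, put $\langle a,b\rangle=(2\kappa)^{-1}\sum_e\sigma_e^2a_eb_e$, with norm $\|\cdot\|$. Let $h_{vw}(y)=\delta D^*_{y_vy_w}$ if both vertices are in the support of $y$, and $0$ otherwise. Then $|s_e-h_e|$ is at most $C\alpha\delta$ on pairs meeting the support, and at most $C\alpha^2\delta$ on the rest. Hence, uniformly on $\mathcal Y$,

$$\|s(y)-h(y)\|^2=O(\alpha),\qquad\langle h(y),h(y')\rangle=\operatorname{cor}(R)+o(1).\tag{10}$$

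Finally, suppose that the edges are independent with probabilities $P_e+O(\delta\sigma_e^2)$. For a vector $a$ with $\max_e|a_e|\le C\delta$ and $\|a\|\le C$, put $X(a)=(2\kappa)^{-1}\sum_ea_e(A_e-\mathbb EA_e)$. Bernstein's inequality gives

$$\mathbb P(|X(a)|\ge x)\le2\exp\Big\{-\frac{\kappa x^2}{\|a\|^2+C\delta}\Big\},\qquad0<x\le2.\tag{11}$$

We use three consequences of (11). W.o.p., the maximum of $|X(a)|$ is:

- $o(1)$ over any $e^{o(\kappa)}$ such vectors;
- $o(1)$ over any $e^{O(\kappa)}$ such vectors of norm $o(1)$;
- at most $C\sqrt\eta$ over any $e^{C\eta\kappa}$ such vectors.

### Part 5: The neighborhood of a planted labeling

Write $|y-y'|$ for Hamming distance. Call $y,y'\in\mathcal Y$ *near* if $|y-y'|\le\eta k$, and *far* if $r\le\eta$. Define

$$M(y)=\frac1{2\kappa}\sum_eh_e(y)(A_e-P_e),\qquad\mathcal H=\{y\in\mathcal Y:M(y)\ge1-2\tau\},$$

$$\mathcal B(y)=\{y'\in\mathcal Y:|y-y'|\le2\eta k\},\qquad F(\theta,y;A)=\log\sum_{y'\in\mathcal B(y)}\nu_\vartheta(y')\ell_{\theta,y'}(A).$$

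The set $\mathcal H$ does not depend on $\theta$, and $|\mathcal B(y)|\le e^{C\eta\kappa}$. Statement (ii) below is an overlap gap, of the kind studied by Gamarnik and Zadik (2019) and Gamarnik, Jagannath and Sen (2019).

**Lemma 4.** *There is $\tau\in(0,\eta]$ such that, for $y\in\mathcal Y$, the following hold w.o.p. under $\mathbb P_{\theta,y}$.*

*(i) $M(y')=t\operatorname{cor}(R)+o(1)$ for all $y'\in\mathcal Y$ whose support is contained in that of $y$.*

*(ii) Every element of $\mathcal H$ is either near $y$ or far from $y$.*

*(iii) $F(\theta,y;A)=\kappa\{t^2-1+o(1)\}$.*

*Proof.* By (10), $\mathbb EM(y')=t\operatorname{cor}(R)+o(1)$. Let $y''$ equal $y'$ on the support of $y$ and $0$ elsewhere. There are $e^{O(k)}$ possible $y''$, so $X(h(y''))=o(1)$ uniformly. This proves (i).

The vector $h(y')-h(y'')$ has squared norm $1-r^2+o(1)$. Apply (11) and a union bound, using (9) for each of the at most $n+1$ values of $r$. This gives, for all $y'\in\mathcal Y$,

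$$M(y')\le t\operatorname{cor}(R)+(1-r)\sqrt{1+r}+o(1).\tag{12}$$

So every $y'\in\mathcal H$ has $\Phi(R):=\operatorname{cor}(R)+(1-r)\sqrt{1+r}\ge1-4\tau$.

Now $\Phi(R)\le r^2+(1-r)\sqrt{1+r}\le1$, and the last inequality is strict for $0<r<1$. Suppose $r=1$ and $\Phi(R)=1$. Then $R$ is doubly stochastic, and $D^*_{ab}=D^*_{a'b'}$ whenever $R_{aa'}R_{bb'}>0$. Summing with weights $R_{bb'}$ shows that rows $a$ and $a'$ of $D^*$ have equal sums whenever $R_{aa'}>0$. Thus $R$ is the identity.

By compactness, we can choose $\tau$ so that $\Phi(R)\ge1-4\tau$ implies $r\le\eta$ or $\operatorname{tr}R\ge m-\eta/4$. In the second case $|y-y'|\le2(1+4\alpha)k(m-\operatorname{tr}R)\le\eta k$. This proves (ii).

The function $\log\ell_{\theta,y'}$ is affine in $A$, with coefficients $ts_e(y')(1+O(\delta))$. By Taylor expansion and (10), its mean is $\kappa t^2\{2\operatorname{cor}(R)-1+o(1)\}$. Its coefficient vector differs from $th(y')$ by a vector of norm $o(1)$. So (11) gives, uniformly on $\mathcal Y$,

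$$\log\ell_{\theta,y'}=\kappa\{2tM(y')-t^2+o(1)\}.$$

The term $y'=y$ now gives the lower bound in (iii). By (9) and (12),

$$F/\kappa\le\max_{1-3\eta\le r\le1}\big\{-r+2t^2r^2+2t(1-r)\sqrt{1+r}-t^2\big\}+o(1).$$

At $r=t=1$, the derivative in $r$ of the expression in braces is $3-2\sqrt2>0$. For small $\eta$ the maximum is therefore at $r=1$, where it equals $t^2-1$. ∎

### Part 6: A window for the local likelihood

Let $\omega=\varepsilon\log n$, and let $\mathcal W=[x_n,x_n+\omega]$ with $|x_n|\le C\log n$. Put

$$\varpi=\frac{n\omega}{2\kappa|\mathcal T|},$$

so that $\varpi\ge1/n$. Lemma 4(iii) is too coarse to give the probability that $F\in\mathcal W$ at a fixed $t$. We can nevertheless find its average over $t$.

Fix $\vartheta,\vartheta'$ and $y,y'\in\mathcal Y$. Write $s$ for the vector built from $(\vartheta,y)$ and $s'$ for that built from $(\vartheta',y')$. With $\theta=(t,\vartheta)$ and $\theta'=(t',\vartheta')$, abbreviate $F=F(\theta,y;A)$ and $F'=F(\theta',y';A)$. Let $\mathbb P_{t,t'}$ be the probability measure proportional to $\ell_{\theta,y}\ell_{\theta',y'}\mathbb P_Z$.

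**Lemma 5.** *We have*

$$\frac1{|\mathcal T|}\sum_t\mathbb P_{\theta,y}(F\in\mathcal W)\ge(1-C\sqrt\eta)\varpi.\tag{13}$$

*If $y,y'$ are far, then also*

$$\frac1{|\mathcal T|^2}\sum_{t,t'}\mathbb P_{t,t'}(F\in\mathcal W,\ F'\in\mathcal W)\le(1+C\sqrt\eta)\varpi^2.\tag{14}$$

*Proof.* We treat both statements together, setting $s'=0$ for (13). The edges are independent under $\mathbb P_{t,t'}$, with probabilities $q_e(t,t')$ given by

$$\operatorname{logit}q_e=\operatorname{logit}P_e+\psi_e(ts_e)+\psi_e(t's_e'),\qquad\psi_e(x)=\log\frac{1+x(1-P_e)}{1-xP_e}.$$

Thus $q_e(0,0)=P_e$ and, for $t,t'\in[0,2]$,

$$\partial_tq_e=\sigma_e^2s_e(1+O(\delta)),\qquad\partial_{t'}q_e=\sigma_e^2s'_e(1+O(\delta)).\tag{15}$$

For $y''\in\mathcal B(y)$, let $s''$ be built from $(\vartheta,y'')$. By (10),

$$\|s''\|=1+o(1),\qquad\langle s'',s\rangle=1+O(\eta),\qquad\langle s'',s'\rangle=O(\eta).\tag{16}$$

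Couple all the graphs by attaching an independent uniform variable to each pair, and placing an edge when it is at most $q_e(t,t')$. Consider two points $(t,t')$ and $(\tilde t,\tilde t')$ of $\mathcal T^2$ at $\ell_1$-distance $\Delta>0$. Let their graphs be $A,\tilde A$, and let $F,\tilde F$ be the corresponding values of the local log likelihood. We claim that w.o.p., for all such pairs of points,

$$|\tilde F-F-2\kappa(\tilde t-t)|\le C\sqrt\eta\,(\kappa\Delta+\omega).\tag{17}$$

*Changing the parameter.* For $t^*\in[1-\tau,1+\tau]$, the score $\partial_{t^*}\log\ell_{(t^*,\vartheta),y''}(\tilde A)$ is affine in $\tilde A$, with coefficients $s''_e(1+O(\delta))$. It has mean zero when the edge probabilities are $P_e+t^*s''_e\sigma_e^2$. By (15) and (16), its actual mean is

$$2\kappa\{\tilde t\langle s'',s\rangle+\tilde t'\langle s'',s'\rangle-t^*\|s''\|^2+o(1)\}=O(\eta\kappa).$$

By (11), the score is w.o.p. at most $C\sqrt\eta\kappa$ in absolute value, for all $y''\in\mathcal B(y)$ and all $t^*$ in a grid of mesh $n^{-3}$. Its derivative is $O(n^2)$, so the bound extends to all $t^*$. Changing $t$ to $\tilde t$ with the graph $\tilde A$ held fixed therefore changes the local log likelihood by at most $C\sqrt\eta\kappa\Delta$.

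*Changing the graph.* Write $\psi_e=\psi_e(ts_e'')$, so that

$$\log\frac{\ell_{\theta,y''}(\tilde A)}{\ell_{\theta,y''}(A)}=\sum_e\psi_e(\tilde A_e-A_e).$$

Given $A$, the differences $\tilde A_e-A_e$ are independent, with values in $\{0,\operatorname{sign}(\tilde q_e-q_e)\}$. Their conditional means are

$$\phi_e=\begin{cases}(\tilde q_e-q_e)(1-A_e)/(1-q_e),&\tilde q_e\ge q_e,\\(\tilde q_e-q_e)A_e/q_e,&\tilde q_e<q_e.\end{cases}$$

The sums $\Delta^{-1}\sum\psi_e\phi_e$ and $\Delta^{-1}\sum|\psi_e\phi_e|$ are affine in $A$, with coefficients $O(\delta|s''_e|)$. Also $\mathbb E\phi_e=\tilde q_e-q_e$. By (11), (15) and (16), w.o.p. for all $y''\in\mathcal B(y)$,

$$\sum_e\psi_e\phi_e=2\kappa(\tilde t-t)+O(\eta\kappa\Delta),\qquad\sum_e|\psi_e\phi_e|\le C\kappa\Delta.$$

For such $A$ and $\zeta=\pm\delta^{-1/2}$, we get

$$\mathbb E\Big[\Big(\frac{\ell_{\theta,y''}(\tilde A)}{\ell_{\theta,y''}(A)}\Big)^\zeta\,\Big|\,A\Big]\le\exp\Big\{\zeta\sum_e\psi_e\phi_e+C\zeta^2\delta\kappa\Delta\Big\}\le e^{2\zeta\kappa(\tilde t-t)+C|\zeta|\eta\kappa\Delta}.$$

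The quantity $\exp\{F(\theta,y;\tilde A)-F(\theta,y;A)\}$ is an average of these likelihood ratios, with weights determined by $A$. Since $x\mapsto x^\zeta$ is convex, it obeys the same moment bound. Markov's inequality gives

$$|F(\theta,y;\tilde A)-F(\theta,y;A)-2\kappa(\tilde t-t)|\le C\eta\kappa\Delta+\eta\omega,$$

except with conditional probability $2\exp(-\delta^{-1/2}\eta\omega)$. This is smaller than every power of $1/n$, so a union bound over the points proves (17).

*Counting points.* For (13), Lemma 4(iii) shows that w.o.p. $F<-\tau\kappa$ at the left end of $\mathcal T$ and $F>\tau\kappa$ at the right end. By (17), consecutive values differ by at most $C\sqrt\eta\omega$. So at some $t_0$, the value of $F$ is within $C\sqrt\eta\omega$ of the center of $\mathcal W$. By (17) again, $t_0$ is at least $\tau/4$ from both ends, and $F\in\mathcal W$ whenever $2\kappa|t-t_0|\le(1/2-C\sqrt\eta)\omega$. Since $n\omega/\kappa\to\infty$, these points form a fraction at least $(1-C\sqrt\eta)\varpi$ of $\mathcal T$. Taking expectations gives (13).

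For (14), inequality (17) also holds for $F'$, with $\tilde t'-t'$ in place of $\tilde t-t$. Suppose that both $F$ and $F'$ lie in $\mathcal W$ at two points. Adding the two inequalities gives $\kappa\Delta\le2\omega$. Substituting back bounds each coordinate difference by $(1+C\sqrt\eta)\omega/(2\kappa)$. Such points therefore form a fraction at most $(1+C\sqrt\eta)\varpi^2$ of $\mathcal T^2$. Take expectations, noting that the exceptional probability is $o(\varpi^2)$. ∎

### Part 7: A cluster of labelings determines the parameter

Fix $V'\subset V$ with $|V'|=\lfloor k\rfloor$, and let $y^\circ$ be $y$ set to zero on $V'$. Call $y$ *regular* for $\vartheta$ if $y,y^\circ\in\mathcal Y$ and $|\sum_vx_v|\le n^{2/3}$. This holds w.o.p. under $\nu_\vartheta$, and it implies $|y-y^\circ|=o(k)$.

Let $\hat y$ be the lexicographically first element of

$$\{y''\in\mathcal H:\ y''=0\text{ on }V',\ |y''-y^\circ|\le2\eta k\},\tag{18}$$

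or $y^\circ$ if this set is empty. It depends only on $y^\circ$ and the edges inside $V\setminus V'$.

For $v\in V'$ and $w$ in the support of $\hat y$, put

$$\xi_{vw}=\frac{2^{\hat y_w}(A_{vw}-p)}{k\sigma^2\delta},\qquad T_v^{(j)}=\prod_w(1+j\xi_{vw}),\qquad0\le j\le2m+1.$$

Work under the joint law $\nu_\vartheta(y)\mathbb P_{\theta,y}(A)$. Condition on $y^\circ\in\mathcal Y$ and on the edges inside $V\setminus V'$. The pairs $(y_v,(T_v^{(j)})_j)$, for $v\in V'$, are then i.i.d.

Given $y_v=a$, the $\xi_{vw}$ are independent, with

$$|\xi_{vw}|\le C\delta/L,\qquad|\mathbb E\xi_{vw}|\le C/k,\qquad\sum_w\mathbb E\xi_{vw}^2\le C/L.$$

Hence $T_v^{(j)}$ has bounded moments of every order. Its mean is $\gamma_a^j+O(1/k)$, where $\log\gamma_a=\sum_w\mathbb E[\xi_{vw}\mid y_v=a]$. Since $|\hat y-y^\circ|\le2\eta k$,

$$|\log\gamma_0|\le C\eta,\qquad\Big|\log\gamma_a-\sum_b2^bD^*_{ab}\Big|\le C\eta\quad(a\ge1).\tag{19}$$

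The sums $\sum_b2^bD^*_{ab}$ are distinct and nonzero. For small $\eta$, the numbers $\gamma_0,\dots,\gamma_m$ therefore lie in fixed, separated, bounded intervals.

We claim that w.o.p. the following hold for $0\le i,j\le2m+1$ and $l\ge2$, each with error at most $n^{-1/2+\varepsilon}$. Here $a,b$ range over $0,\dots,m$.

$$\begin{aligned}
\frac1{|V'|}\sum_{v\in V'}T_v^{(j)}&\approx\sum_a\alpha_a\gamma_a^j,\\
\frac1{|V'|^2}\sum_{v\ne w\in V'}T_v^{(i)}T_w^{(j)}\frac{A_{vw}-p}{\sigma^2\delta}&\approx\sum_{a,b}\alpha_a\alpha_b\gamma_a^i\gamma_b^j\,\frac{t\,s(a,b)}\delta,\\
\frac1{|V'||V_l|}\sum_{v\in V',\,w\in V_l}T_v^{(i)}\frac{A_{vw}-P_{vw}}{\sigma_{vw}^2\delta}&\approx\sum_a\alpha_a\gamma_a^i\,t\,x(a)^Tu_l.
\end{aligned}\tag{20}$$

By the Marcinkiewicz–Zygmund and Markov inequalities, w.o.p. the average of $T_v^{(j)}1\{y_v=a\}$ is within $n^{-1/2+\varepsilon/2}$ of $\alpha_a\gamma_a^j$. Also $\max_{v,j}|T_v^{(j)}|\le n^{\varepsilon/8}$ w.o.p. This gives the first line.

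Now condition also on $y$ and on the edges defining the $T_v^{(j)}$. The other two left sides then have the stated means, up to $Cn^{-1/2+\varepsilon/2}$. They are sums of independent terms bounded by $Cn^{\varepsilon/4}/k$, with total variance at most $Cn^{\varepsilon/2}/k$. Bernstein's inequality completes the proof of (20).

Call a triple $(\theta,y,A)$ *good* if:

- **(G1)** $y$ is regular, $y,y^\circ\in\mathcal H$, and every element of $\mathcal H$ is near $y$ or far from it;
- **(G2)** (20) holds for some numbers $\gamma_a$ satisfying (19);
- **(G3)** $F(\theta,y;A)\in\mathcal W$.

By Lemma 4 and the argument above, (G1) and (G2) hold w.o.p. under the joint law.

**Lemma 6.** *If $(\theta,y,A)$ and $(\theta',y',A)$ are good and $y,y'$ are near, then $|\theta-\theta'|_\infty\le n^{-1/2+2\varepsilon}$.*

*Proof.* Labelings within distance $3\eta k$ are not far. By (G1), the set (18) therefore consists exactly of the elements of $\mathcal H$ that vanish on $V'$ and are near $y$. It contains $y^\circ$. Each of its elements is within $2\eta k$ of $y'$, and so is near $y'$. By symmetry, the two triples give the same set (18), and hence the same $\hat y$. Thus they give the same left sides in (20), and their right sides differ by at most $2n^{-1/2+\varepsilon}$.

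We invert these equations as in the classical method of moments for mixtures [Lindsay (1989)]. Apply the first line to the polynomial

$$x\mapsto(x-\gamma_a)\prod_{b\ne a}(x-\gamma_b)(x-\gamma'_b),$$

which has degree $2m+1$ and bounded coefficients. It vanishes at all the $\gamma_b$, and at all the $\gamma_b'$ with $b\ne a$. By separation, $\alpha_a'|\gamma_a'-\gamma_a|\le Cn^{-1/2+\varepsilon}$.

The Vandermonde matrix $(\gamma_a^j)_{0\le a,j\le m}$ has a bounded inverse. So the three lines of (20) determine, in turn, $\alpha_a$, $ts(a,b)/\delta$ and $tx(a)^Tu_l$, each to within $\alpha^{-C}n^{-1/2+\varepsilon}$. Finally, for $a,b\ge1$,

$$\delta D_{ab}=s(a,b)-s(a,0)-s(0,b)+s(0,0),\qquad(u_l)_a=\{x(a)-x(0)\}^Tu_l,$$

and $\sum_b\alpha_bs(a,b)=\delta x(a)^Tu_1$ for every $a\ge0$. These identities recover $tD$ and all the $tu_l$ to the same order of accuracy. Since $D_{11}=1$, they recover $t$, and hence $\theta$. ∎

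The parameter $\theta$ has $m+m(m+1)/2$ coordinates with ranges of length $n^{-o(1)}$, and $mK_0$ coordinates with ranges of length $n^{-1/4-o(1)}$. So there is $C_0=C_0(m,K_0)$ such that

$$\sup_\theta\Pi\{\theta':|\theta-\theta'|_\infty\le n^{-1/2+2\varepsilon}\}\le n^{-\chi_K+C_0\varepsilon}.\tag{21}$$

### Part 8: The second moment

Take $x_n=\{\chi_K-1-(C_0+2)\varepsilon\}\log n$, and define

$$Y(A)=\int\sum_y\nu_\vartheta(y)\,\ell_{\theta,y}(A)\,1\{(\theta,y,A)\text{ is good}\}\,\Pi(d\theta).$$

If $Y>0$, then (8) and (G3) give $\hat g_K/f_0\ge e^{x_n}$. The mean of $Y$ is the probability of a good triple under the planted law. Since $\nu_\vartheta$ does not depend on $t$, (13) gives

$$\mathbb E_ZY\ge(1-C\sqrt\eta)\varpi.\tag{22}$$

By (G1), each pair $y,y'$ that contributes to $Y^2$ is near or far.

*Near pairs.* Fix a good triple $(\theta,y,A)$. Suppose that $(\theta',y_0',A)$ is good for some $y_0'$ near $y$. Every $y'$ near $y$ lies in $\mathcal B(y_0')$. By (G3), the sum of $\nu_{\vartheta'}(y')\ell_{\theta',y'}$ over these $y'$ is at most $e^{x_n+\omega}$. By Lemma 6 and (21), the near pairs contribute to $\mathbb E_ZY^2$ at most

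$$e^{x_n+\omega}n^{-\chi_K+C_0\varepsilon}\,\mathbb E_ZY=n^{-1-\varepsilon}\,\mathbb E_ZY=o\{(\mathbb E_ZY)^2\}.\tag{23}$$

*Far pairs.* Put $\Sigma=\sum_e\sigma_e^2s_es'_e$. The normalizing constant of $\mathbb P_{t,t'}$ is

$$\prod_e(1+tt'\sigma_e^2s_es_e')\le e^{2|\Sigma|},$$

and the right side does not depend on $t,t'$. By (14), the far pairs contribute at most

$$(1+C\sqrt\eta)\varpi^2\sup_{\vartheta,\vartheta'}\mathbb E\big[e^{2|\Sigma|}1_{\mathcal F}\big].\tag{24}$$

Here $y\sim\nu_\vartheta$ and $y'\sim\nu_{\vartheta'}$ are independent, and $\mathcal F$ is the event that they are regular and far. We show that the supremum is at most $1+o(1)$.

Let $\Gamma=\sum_vx_vx_v'^T$, and let $|\Gamma|$ be its largest absolute entry. Put $\bar x=\sum_vx_v$ and $\bar x'=\sum_vx'_v$. The pairs inside $V$ contribute to $\Sigma$ the amount

$$\sigma^2\delta^2\Big\{\tfrac12\operatorname{tr}(D\Gamma D'\Gamma^T)+\bar x^TD\Gamma u_1'+\bar x'^TD'\Gamma^Tu_1+Nu_1^T\Gamma u_1'+(\bar x^Tu_1)(\bar x'^Tu_1')\Big\}-\frac{\sigma^2}2\sum_vs_{vv}s'_{vv},$$

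where $s_{vv}=s(y_v,y_v)$. The pairs between $V$ and $V_l$ contribute $O(\sigma^2\delta^2n|u_l^T\Gamma u_l'|)$.

On $\mathcal F$ we have $\Gamma_{ab}=\#\{v:y_v=a,y'_v=b\}+O(\alpha k)$, and so $|\Gamma|\le2\eta mk$. Also $|s_{vv}|\le C\delta(1\{y_v\ne0\}+\alpha)$, which gives $\sum_v|s_{vv}s'_{vv}|\le C\delta^2(|\Gamma|+\alpha k)$. Using $\sigma^2\delta^2\asymp L/k$, regularity and $|u_l|\le C\alpha n^{-1/4}$, we obtain

$$|\Sigma|\le\frac{CL}k\big(|\Gamma|^2+\alpha^2\sqrt n\,|\Gamma|+n^{5/6}+\alpha k\big)\le\frac{C_1L}k|\Gamma|^2+o(1),$$

with $C_1$ independent of $\eta$.

Each $\Gamma_{ab}$ is a sum of independent centered variables bounded by one, with total variance at most $v_0=4\alpha k$. Bennett's inequality gives

$$\mathbb P(|\Gamma_{ab}|\ge x)\le2e^{-v_0\varphi(x/v_0)},\qquad\varphi(x)=(1+x)\log(1+x)-x.$$

The ratio $\varphi(x)/x^2$ is decreasing, and $v_0\varphi(x/v_0)\sim xL$ at $x=2\eta mk$. The bound is therefore at most $2\exp\{-x^2L/(3\eta mk)\}$ for all $x\le2\eta mk$.

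It follows that $\Upsilon=(L/k)|\Gamma|^21_{\mathcal F}$ satisfies

$$\mathbb P(\Upsilon\ge x)\le2m^2e^{-x/(3\eta m)}\quad(x>0),\qquad\mathbb E\Upsilon\le C\alpha L\to0.$$

For $\eta<1/(12mC_1)$, uniform integrability gives $\mathbb Ee^{2C_1\Upsilon}\to1$, uniformly in $\vartheta,\vartheta'$. This is the required bound on the supremum in (24).

Combining (22)–(24) with the Cauchy–Schwarz inequality,

$$\mathbb P_Z\big(\hat g_K/f_0\ge e^{x_n}\big)\ge\mathbb P_Z(Y>0)\ge\frac{(\mathbb E_ZY)^2}{\mathbb E_ZY^2}\ge1-C\sqrt\eta-o(1).$$

The event on the left does not depend on $\eta$. Letting $n\to\infty$ and then $\eta\to0$ proves (c). ∎
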